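\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm e}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{\beta_{\mathrm c}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\conv}{conv}

\title[A short proof of generic non-convergence]{A short proof of generic
non-convergence\\ for Ising Glauber dynamics on $\mathbb Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

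\begin{document}

\begin{abstract}
K\"oppl and Steenbeck proved that, at sufficiently low temperature, the Ising
heat-bath dynamics on $\Z^2$ started from a Baire-generic translation-invariant
law accumulates at both the plus and the minus phase. Their proof imports a
quasi-polynomial mixing bound and Gaussian interface estimates from Gheissari
and Sly. We give a short, self-contained proof that needs neither. It rests on
one rough equilibrium estimate, for rectangles oriented along a direction in
which contours are cheapest. This estimate confines a square of minus spins
and, applied strip by strip, also erases it. The proof covers all positive
temperatures below the critical one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Under the heat-bath Glauber dynamics for the Ising model at inverse temperature
$\beta>0$, a configuration $\sigma\in\{\pm1\}^{\Z^2}$ changes one spin at a
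time, the rate for the site $x$ being
\begin{equation}\label{eq:rates}
c(x,\sigma)\coloneqq
\Big(1+\exp\Big(2\beta\sigma_x\sum_{y\sim x}\sigma_y\Big)\Big)^{-1},
\end{equation}
with the sum taken over the four neighbours of $x$. When $\beta$ exceeds the
critical value $\bc$, the plus and the minus phase are distinct stationary laws.
The problem of deciding which initial laws then lead to convergence goes back to
Liggett~\cite[Chapter~IV, Problem~7]{Lig05}.

Strongly biased product laws do lead to convergence, by work of Fontes,
Schonmann and Sidoravicius~\cite{FSS02} at zero temperature and of Gheissari and
Sly~\cite{GS26} at positive temperature. K\"oppl and Steenbeck~\cite{KS26}
discovered that this behaviour is topologically exceptional: for large $\beta$,
the evolution of a generic translation-invariant law keeps returning close to
each of the two phases. By Baire's theorem, they reduce this to showing that a
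sparse grid of plus corridors erases the minus squares between them. That step
relies on three estimates from~\cite{GS26}, two of which are deep. One is a
Gaussian tail bound for interfaces. The other is a quasi-polynomial bound on the
mixing time in a square with plus boundary condition. It belongs to a line of
work by Martinelli~\cite{Mar94}, Martinelli and Toninelli~\cite{MT10} and
Lubetzky, Martinelli, Sly and Toninelli~\cite{LMST13}, in which Ganguly and
Gheissari~\cite{GG26} have now reached a polynomial bound.

In this note we prove the theorem of~\cite{KS26} without any of these results,
and for every $\beta>\bc$. We keep the outer frame of~\cite{KS26}, namely
Baire's theorem, the grid and the patching of single squares. Three observations
make the rest elementary. First, corridors of width proportional to the side
$\ell$ of the squares are sparse enough, and they survive for a time exponential
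in $\ell$. So we can afford to lose factors $\e^{o(\ell)}$ everywhere. Second,
we are free to rotate the grid. If its sides point in a direction where contours
are cheapest per unit of Euclidean length, then the boundary of a minus
rectangle is unlikely to bulge, simply because a bulge makes it longer. No
formula for the surface tension is needed, nor its strict convexity. Third, only
the square at the origin has to be erased, and an error probability $o(1)$
suffices for this. The estimate against bulging then lets us remove that square
in a bounded number of thin strips, each of which equilibrates in time by the
crude canonical-path bound.

The techniques used to carry this out are known, and we prove the versions we
need. Sweeping a square by strips is Martinelli's idea~\cite{Mar94}, which was
combined with the censoring inequality of Peres and Winkler~\cite{PW13}
in~\cite{MT10}. Bounding contours by products of dual two-point functions is the
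random-line method, see Pfister and Velenik~\cite{PV99}. Choosing an extremal
direction as a substitute for strict convexity is a device from first-passage
percolation, see Newman and Piza~\cite{NP95}.

\subsection*{Organisation of the manuscript}
Section~\ref{sec:setting} states the theorem and lists the facts we quote.
Section~\ref{sec:strategy} reduces the theorem to a statement about one square,
and Section~\ref{sec:proofs} proves that statement.

\section{Setting and main results}\label{sec:setting}

Let $\mathcal P_\theta$ be the compact metrisable space of translation-invariant
probability measures on $\{\pm1\}^{\Z^2}$ under weak convergence, which we
denote by $\Rightarrow$. Configurations are ordered site by site, and $\preceq$
is the resulting stochastic order. Suppressing $\beta$, we write $(S_t)_{t\ge0}$
for the semigroup with rates~\eqref{eq:rates} and $\mu^+,\mu^-$ for the two
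phases. The \emph{weak subsequential limits} of $(\nu S_t)_{t\ge0}$ are its
limits along sequences of times tending to infinity.

\begin{theorem}\label{thm:main}
Let $\beta>\bc$, and let $\mathcal N$ consist of those $\nu\in\mathcal P_\theta$
for which $(\nu S_t)_{t\ge0}$ has both $\mu^+$ and $\mu^-$ among its weak
subsequential limits. Then $\mathcal N$ is a dense $G_\delta$ set in
$\mathcal P_\theta$.
\end{theorem}

For sufficiently large $\beta$, this is \cite[Theorem~2.1]{KS26}. The
consequences drawn there extend with it, since $\mu^+\ne\mu^-$ and since spatial
ergodicity holds on a dense $G_\delta$ set~\cite[Comment~(14.13)]{Geo11}.

\begin{corollary}
For $\beta>\bc$, only a meagre set of $\nu\in\mathcal P_\theta$ has a convergent
evolution, and the spatially ergodic members of $\mathcal N$ form a dense
$G_\delta$ set in $\mathcal P_\theta$.
\end{corollary}

We use without proof the basic theory of attractive spin
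systems~\cite[Chapters~I--IV]{Lig05}, and the FKG inequality with the resulting
monotonicity in the domain and the boundary condition, for Ising
measures~\cite[Chapter~3]{FV17} and for random-cluster
measures~\cite[Chapters~3 and~4]{Gri06}. For $\beta\ge\log4$, which already
gives the full theorem of~\cite{KS26}, we quote nothing else about the model.
For $\bc<\beta<\log4$ we also use, once, the classical exponential decay of
correlations at the dual temperature; see Section~\ref{sec:contours}.

\section{Proof strategy and proof of the main result}\label{sec:strategy}

From now on $\beta>\bc$ is fixed, and $C$ stands for positive constants, not
always the same, that depend on $\beta$ alone. For $\nu\in\mathcal P_\theta$ let
$p(\nu)\coloneqq\nu(\sigma_0=+1)$ be the density of plus spins.

\subsection{Reduction via Baire's theorem}
All we need is that a small density of plus spins can take over.

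\begin{proposition}\label{prop:grid}
For all $\eps\in(0,1)$ and $n\in\mathbb N$ there are
$\lambda\in\mathcal P_\theta$ and $T\ge n$ with
\[
p(\lambda)\le6\eps\qquad\text{and}\qquad p(\lambda S_T)\ge p(\mu^+)-\eps\,.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the Feller property, the sets
\[
\mathcal U_n\coloneqq\bigcup_{t\ge n}
\{\nu\in\mathcal P_\theta\colon p(\nu S_t)>p(\mu^+)-1/n\}
\]
are open. The evolution of the all-plus configuration dominates $\nu S_t$ and
converges to $\mu^+$. Hence every weak subsequential limit $\mu$ of $(\nu S_t)$
satisfies $\mu\preceq\mu^+$, and it equals $\mu^+$ as soon as
$p(\mu)\ge p(\mu^+)$. By compactness, $\bigcap_n\mathcal U_n$ is therefore
exactly the set of $\nu$ for which $\mu^+$ is a weak subsequential limit.

To see that $\mathcal U_n$ is dense, take $\rho\in\mathcal P_\theta$ and
$\eps<1/n$, and let $\lambda$ be given by Proposition~\ref{prop:grid}. Let
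$\rho_\eps\in\mathcal P_\theta$ be the law of the sitewise maximum of
independent samples of $\rho$ and $\lambda$. Then $\lambda\preceq\rho_\eps$, so
$\rho_\eps\in\mathcal U_n$ by attractiveness. Each spin of the sample of $\rho$
is changed with probability at most $6\eps$, so $\rho_\eps\Rightarrow\rho$ as
$\eps\to0$. Finally, $\mathcal N$ is the intersection of the open dense sets
$\mathcal U_n$ and their images under the global spin flip, and Baire's theorem
applies.
\end{proof}

\subsection{Monotone coupling}
For a \emph{box} $B=\{-M,\dots,M\}^2$, let $\pi$ be the Ising measure in $B$
with all spins outside $B$ equal to $+1$, and let $(P_t)_{t\ge0}$ be the
semigroup of the dynamics that updates only the sites of $B$. It is reversible
for $\pi$. All our estimates will be uniform in $B$.

We drive all processes by the same rate-one Poisson clocks at the sites and the
same uniform variables for the heat-bath updates, independently of the initial
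configurations. This coupling preserves the order. More precisely, if two
processes $\xi$ and $\zeta$ both update the site $x$, then a violation
$\xi_x>\zeta_x$ can be created only when the clock at $x$ rings while there is a
violation at a neighbour. Suppose that both update all sites with
$\lvert x\rvert_\infty\le20T$ and that $\xi(0)\le\zeta(0)$ on these sites.
Tracing back a violation at the origin yields a path of $n>20T$ steps whose
clocks ring in order during $[0,T]$. Hence
\begin{equation}\label{eq:speed}
\Prob\big(\xi_0(T)>\zeta_0(T)\big)\le\sum_{n>20T}\frac{(4T)^n}{n!}
\le\sum_{n>20T}(\e/5)^n\longrightarrow0\qquad\text{as }T\to\infty\,.
\end{equation}

\subsection{The single-square input}
The \emph{cell} of a site $x$ is $x+[-\frac12,\frac12]^2$. For
$A\subset\mathbb R^2$, let $[A]$ be the set of sites whose cells meet $A$. If
$[A]\subset B$, put
\[
\pi^A\coloneqq\pi(\,\cdot\mid\sigma=-1\text{ on }[A])\,,
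\]
so that $\pi^A\preceq\pi$ by the FKG inequality. Given a unit vector $v$, a
\emph{$v$-rectangle} is a closed rectangle in $\mathbb R^2$ with a side parallel
to $v$. We write $R^{+r}$ for the rectangle obtained from $R$ by moving each
side outwards by $r$.

\begin{proposition}\label{prop:square}
There is a unit vector $v$ such that for every $\eps\in(0,1)$ there is
$\kappa>0$ with the following property. Let $\ell$ be sufficiently large and
$T\coloneqq\e^{\kappa\ell}$. Then, for every $v$-square $Q$ of side $\ell$ and
every box $B\supset[Q^{+\ell}]$, the deficit
\[
D_x(t)\coloneqq\pi(\sigma_x=+1)-\pi^QP_t(\sigma_x=+1)
\]
satisfies
\begin{enumerate}[label=\textup{(\alph*)}]
\item $D_x(t)\le T^{-6}$ for all $t\ge0$ and all $x\notin[Q^{+\eps\ell}]$;
\item $D_x(T)\le\eps/2$ for all $x$.
\end{enumerate}
\end{proposition}

Part~(a) says that the minus square stays confined, and part~(b) that it has
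been erased by time $T$. The proof is given in Section~\ref{sec:proofs}.

\subsection{The grid construction}
The following argument adapts the grid and the patching of~\cite{KS26}, where
the latter is related to~\cite[Observation~2.14 and Lemma~2.15]{GS26}.

\begin{proof}[Proof of Proposition~\ref{prop:grid}]
Take $v$, $\kappa$ and $T=\e^{\kappa\ell}$ from Proposition~\ref{prop:square},
with $\ell$ large. Tile the plane by a grid of $v$-squares of side
$(1+3\eps)\ell$, shifted by a vector that is uniformly distributed in one tile.
Let $Q_i$, $i\in\Z^2$, be the $v$-squares of side $\ell$ concentric with the
tiles. Let $\lambda$ be the law of the configuration $\tau$ that is $-1$ on
$\bigcup_i[Q_i]$ and $+1$ elsewhere. The law of the tiling is invariant under
all translations of the plane, so $\lambda\in\mathcal P_\theta$ and
$p(\lambda)\le1-(1+3\eps)^{-2}\le6\eps$.

Now fix the shift, and let $\zeta$ be the dynamics on $\Z^2$ started from
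$\tau$. It suffices to prove that $\Prob(\zeta_0(T)=+1)\ge p(\mu^+)-\eps$ for
large $\ell$, uniformly in the shift.

\emph{Step 1: Confinement.}
Let $B$ be the box with $M=\lceil21T\rceil$ and let
$I\coloneqq\{i\colon[Q_i^{+\ell}]\subset B\}$. Run the dynamics in $B$ from
$\pi$ and from each $\pi^{Q_i}$, $i\in I$, and call these processes $\eta$ and
$\xi^i$. As $\pi^{Q_i}\preceq\pi$, we can arrange that $\xi^i\le\eta$ for all
$i\in I$ at time zero, and hence at all times. Let $E$ be the event that, for
every $i\in I$, we have $\xi^i=\eta$ off $[Q_i^{+\eps\ell}]$ throughout $[0,T]$.

For $x\notin[Q_i^{+\eps\ell}]$, Proposition~\ref{prop:square}(a) gives
$\Prob(\xi^i_x(t)\ne\eta_x(t))\le T^{-6}$ for each $t$. A disagreement at $x$
during $[0,T]$ is still present at time $T$ or just before a ring at $x$ in
$[0,T]$, and the expected number of such rings is at most $T\cdot T^{-6}$. Since
$\lvert I\rvert\le\lvert B\rvert\le CT^2$,
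\[
\Prob(E^{\mathrm c})\le\lvert I\rvert\,\lvert B\rvert\,(1+T)\,T^{-6}\le C/T\,.
\]

\emph{Step 2: Patching.}
The squares $Q_i^{+\eps\ell}$ are at distance at least $\eps\ell$ from one
another. So for each $x\in B$ there is $j(x)\in I$ such that $x$ and its
neighbours lie outside $[Q_i^{+\eps\ell}]$ for all $i\in I\setminus\{j(x)\}$. On
$E$, the process $\min_{i\in I}\xi^i$ equals $\xi^{j(x)}$ at these five sites
throughout $[0,T]$, and thus obeys the update rule at $x$. On $E$ it therefore
coincides up to time $T$ with the dynamics $\xi$ in $B$ started from
$\min_{i\in I}\xi^i(0)$. In particular $\xi_0(T)=\xi^{j(0)}_0(T)$ on $E$, and
Proposition~\ref{prop:square}(b) yields
\[
\Prob(\xi_0(T)=+1)\ge\pi(\sigma_0=+1)-\eps/2-C/T\ge p(\mu^+)-\eps/2-C/T\,.
\]

\emph{Step 3: Conclusion.}
For large $\ell$, every $[Q_i]$ that contains a site with
$\lvert x\rvert_\infty\le20T$ has $i\in I$. Hence $\xi(0)\le\tau$ on these
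sites, and \eqref{eq:speed} completes the proof.
\end{proof}

\section{Proof of the single-square estimate}\label{sec:proofs}

\subsection{Equilibrium and dynamical inputs}
Our only equilibrium estimate says that a minus rectangle is barely felt at a
macroscopic distance. It is a rough substitute for~\cite[Lemma~3.5]{GS26}, and
we prove it in Section~\ref{sec:equilibrium}. A \emph{test function} is an
increasing function of the spins in $B$ with values in $[0,1]$.

\begin{lemma}\label{lem:equilibrium}
There is a unit vector $v$ such that for all $a,b,\eps>0$ there is $\kappa_0>0$
with the following property. For all sufficiently large $\ell$, every
$v$-rectangle $R$ with sides $a\ell$ and $b\ell$, every box
$B\supset[R^{+\eps\ell}]$ and every test function $g$ that does not depend on
the spins in $[R^{+\eps\ell}]$,
\[
\pi^R(g)\ge\pi(g)-\e^{-\kappa_0\ell}\,.
\]
\end{lemma}

For $W\subset B$, let $P^W_t$ be the semigroup that updates only the sites of
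$W$, and let $E_W$ be the conditional expectation under $\pi$ given the spins
off $W$. Both operators are self-adjoint in $L^2(\pi)$ and preserve test
functions. Part~(a) of the next lemma is a case of the censoring
inequality~\cite{PW13}, and part~(b) is the canonical-path
bound~\cite{JS89,Mar94}.

\begin{lemma}\label{lem:dynamics}
Let $W\subset B$, let $g$ be a test function and let $t\ge0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $[A]\subset B$, then $\pi^A(P_tg)\ge\pi^A(P^W_tg)$.
\item Suppose that $W=\{x_1,\dots,x_n\}$ and that, for every $k$, at most $w$
edges join $\{x_1,\dots,x_k\}$ to the rest of $W$. Then
\[
\lVert P^W_tg-E_Wg\rVert_\infty
\le\exp\Big(Cn-\frac{t\,\e^{-4\beta w}}{Cn}\Big)\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\nabla_xf$ for the change in $f$ when the spin at $x$ is flipped.

(a) The density $f$ of $\pi^A$ with respect to $\pi$ is decreasing. Thus
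$f_s\coloneqq P^W_{t-s}f$ is decreasing, while $g_s\coloneqq P_sg$ is
increasing. By detailed balance,
\[
\frac{\mathrm d}{\mathrm ds}\pi(f_sg_s)
=-\frac12\sum_{x\in B\setminus W}
\pi\big(c(x,\cdot)\,\nabla_xf_s\,\nabla_xg_s\big)\ge0\,.
\]
Compare $s=t$ with $s=0$.

(b) Fix the spins off $W$, and let $\nu$ be the conditional law of the spins in
$W$. Exchanging the first $k$ spins of two configurations is a bijection
$(\sigma,\tau)\mapsto(\sigma^k,\tau^k)$, and
$\nu(\sigma)\nu(\tau)\le\e^{4\beta w}\nu(\sigma^k)\nu(\tau^k)$. Since
$\sigma^0=\sigma$ and $\sigma^n=\tau$, every function $f$ satisfies
$(f(\sigma)-f(\tau))^2\le n\sum_{k=1}^n(\nabla_{x_k}f(\sigma^k))^2$. Averaging
over $\sigma$ and $\tau$ gives
\[
2\operatorname{Var}_\nu(f)\le n\,\e^{4\beta w}\sum_{x\in W}
\nu\big((\nabla_xf)^2\big)\,.
\]
The rates are bounded below, so the spectral gap is at least
$\e^{-4\beta w}/(Cn)$. Passing from the norm of $L^2(\nu)$ to the maximum norm
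costs a factor $(\min\nu)^{-1/2}\le\e^{Cn}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:square}}
Take $v$ from Lemma~\ref{lem:equilibrium}, let $\kappa_0$ be its constant for
$a=b=1$ and the given $\eps$, and put $\kappa\coloneqq\kappa_0/6$.
Lemma~\ref{lem:dynamics}(a) with $W=\emptyset$ gives $D_x(t)\le D_x(0)$, so
part~(a) follows from Lemma~\ref{lem:equilibrium}. We turn to part~(b).

\emph{Step 1: The strips.}
Let $K$ be a large integer and $r\coloneqq\ell/(2K)$, and regard $v$ as
horizontal. Put $R_0\coloneqq Q$. For $0\le k<K$, obtain $R_{k+1}$ from
$R_k^{+r}$ by cutting off a strip of height $4r$ along its top side. Thus, for
$k<K$, the $v$-rectangle $R_k$ has width $(1+k/K)\ell$ and height $(1-k/K)\ell$,
and $R_k^{+r}\subset Q^{+\ell}$. The last cut removes everything, and we set
$R_K\coloneqq\emptyset$.

The set $W_k\coloneqq[R_k^{+r}]\setminus[R_{k+1}]$ has at most $C\ell^2$ sites,
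and their cells meet the strip. If we list them from left to right, then
Lemma~\ref{lem:dynamics}(b) applies with $w\le C\ell/K$ for large $\ell$. Fix
$K$, independently of $\ell$, so large that $4\beta w\le\kappa\ell/2$, and put
$t\coloneqq T/K$. Then
\begin{equation}\label{eq:strip}
\lVert P^{W_k}_tg-E_{W_k}g\rVert_\infty=o(1)\,.
\end{equation}
Here and below, $o(1)$ refers to $\ell\to\infty$ and is uniform in $k$, $Q$, $B$
and the test function $g$.

\emph{Step 2: Removing one strip.}
We claim that
\begin{equation}\label{eq:onestrip}
\pi^{R_k}(P_tg)\ge\pi^{R_{k+1}}(g)-o(1)\,.
\end{equation}
Let $h(\sigma)$ be the value of $E_{W_k}g$ after all spins of $\sigma$ in
$[R_k^{+r}]$ have been set to $-1$. Then $h$ is a test function that does not
depend on these spins, and $h\le E_{W_k}g$. Therefore
\[
\pi^{R_k}(P_tg)\ge\pi^{R_k}(h)-o(1)\ge\pi(h)-o(1)\ge\pi^{R_{k+1}}(h)-o(1)\,.
\]
The first inequality follows from Lemma~\ref{lem:dynamics}(a)
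and~\eqref{eq:strip}, the second from Lemma~\ref{lem:equilibrium} with $1/(2K)$
in place of $\eps$, and the third from $\pi^{R_{k+1}}\preceq\pi$. Under
$\pi^{R_{k+1}}$ the spins in $[R_{k+1}]$ are already $-1$, and $E_{W_k}g$ does
not depend on those in $W_k$. Hence
$\pi^{R_{k+1}}(h)=\pi^{R_{k+1}}(E_{W_k}g)$. This equals $\pi^{R_{k+1}}(g)$
because $W_k$ is disjoint from $[R_{k+1}]$, which proves~\eqref{eq:onestrip}.

\emph{Step 3: Iteration.}
Apply \eqref{eq:onestrip} to the test functions $P_{(K-1-k)t}\,g$ for
$k=0,\dots,K-1$. As $K$ is fixed and $\pi^{R_K}=\pi$, we obtain
$\pi^Q(P_Tg)\ge\pi(g)-o(1)$. Part~(b) is the case where $g$ is the indicator of
$\{\sigma_x=+1\}$.\qed

\subsection{Contours and the choice of direction}\label{sec:contours}
The sides and corners of cells are called \emph{dual edges} and \emph{dual
vertices}. A set of dual edges is \emph{even} if every vertex has even degree in
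it. We identify a configuration that is $+1$ off $B$ with the set $\omega$ of
dual edges separating opposite spins. This is a bijection onto the even sets of
sides of cells of $B$, and $\pi(\omega)$ is proportional to the \emph{weight}
$u^{\lvert\omega\rvert}$, where $u\coloneqq\e^{-2\beta}$. Orient each edge of
$\omega$ so that the minus cell is on its left, and turn left at vertices of
degree four. This splits $\omega$ into closed walks without repeated edges, its
\emph{contours}. The outer boundary of a nearest-neighbour cluster of minus
spins is a contour that winds around the cluster.

Let $H$ be a finite set of dual edges and $Z_H$ the total weight of its even
subsets. For dual vertices $x\ne y$, let $Z_H(x,y)$ be the total weight of the
subsets of $H$ in which exactly $x$ and $y$ have odd degree, and let
$Z_H(x,x)\coloneqq Z_H$. With $\lvert z\rvert$ the Euclidean norm, define
\[
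G(y-x)\coloneqq\sup_H\frac{Z_H(x,y)}{Z_H}\qquad\text{and}\qquad
\alpha\coloneqq\inf_{z\in\Z^2\setminus\{0\}}\frac{-\log G(z)}{\lvert z\rvert}
<\infty\,.
\]

The assumption on the temperature serves only to ensure that $\alpha>0$. A set
counted by $Z_H(x,y)$ is the disjoint union of a self-avoiding path from $x$ to
$y$ and an even set. So for $\beta\ge\log4$ and $z\ne0$ we have
$G(z)\le\sum_{n\ge\lvert z\rvert}(4u)^n\le3^{-\lvert z\rvert}$. For general
$\beta>\bc$, the high-temperature expansion identifies $Z_H(x,y)/Z_H$ with the
two-point function of the Ising model on $H$ at the inverse temperature
$\beta^*$ given by $\tanh\beta^*=u$. By Griffiths' inequality, $G(z)$ is at most
the infinite-volume two-point function
$\langle\sigma_0\sigma_z\rangle_{\beta^*}$. Since $\bc$ is the self-dual
point~\cite{Ons44}, we have $\beta^*<\bc$, and so there is $c_0>0$ with
$\langle\sigma_0\sigma_z\rangle_{\beta^*}\le\e^{-c_0\lvert z\rvert}$ for all
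$z$; see \cite{ABF87} or~\cite[Theorem~2.1]{DCT16}.

Now choose a sequence $z_n\in\Z^2\setminus\{0\}$ such that
\begin{equation}\label{eq:direction}
\frac{-\log G(z_n)}{\lvert z_n\rvert}\longrightarrow\alpha\qquad\text{and}\qquad
\frac{z_n}{\lvert z_n\rvert}\ \text{converges},
\end{equation}
and let $v$ be the limiting unit vector. We do not need to know which direction
this is.

\subsection{Proof of Lemma~\ref{lem:equilibrium}}\label{sec:equilibrium}
The set $[R]$ is nearest-neighbour connected. Under $\pi^R$, let $\mathcal C$ be
the minus cluster that contains it. Given $\mathcal C$, the spins adjacent to
$\mathcal C$ are $+1$. By the Markov property and the FKG inequality, the
conditional law of the spins off $\mathcal C$ then dominates their law under
$\pi$. Hence $\pi^R(g)\ge\pi(g)\,\pi^R(\mathcal C\subset[R^{+\eps\ell}])$, and
it suffices to show that
\begin{equation}\label{eq:cluster}
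\pi^R\big(\mathcal C\not\subset[R^{+\eps\ell}]\big)\le\e^{-\kappa_0\ell}\,.
\end{equation}
Let $H$ be the set of sides of cells of $B$ that do not meet $R$. Its even
subsets are the configurations that are constant on $[R]$. Let $Z^-$ be the
total weight of those that are $-1$ on $[R]$; this is the normalising constant
of $\pi^R$. Writing $\per$ for the Euclidean perimeter, we shall see that
surrounding $R$ costs about $\alpha\per(R)$ in the exponent, and that
surrounding it with a bulge costs more.

\emph{Step 1: A lower bound on $Z^-$.}
We use the correspondence between even sets and random clusters~\cite{GJ09}. A
set $F\subset H$ has $N(F)=2^{\lvert F\rvert-\lvert V\rvert+k(F)}$ even subsets,
where $V$ is the vertex set of $H$ and $k(F)$ is the number of components of
$(V,F)$. Since
$u^{\lvert\omega\rvert}=\sum_{\omega\subset F\subset H}
u^{\lvert F\rvert}(1-u)^{\lvert H\setminus F\rvert}$, the formula
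\[
\phi_H(F)\coloneqq u^{\lvert F\rvert}(1-u)^{\lvert H\setminus F\rvert}N(F)/Z_H
\]
defines a probability measure, and every family $\mathcal A$ of subsets of $H$
has total weight
\[
Z_H\sum_{F\subset H}\phi_H(F)\,
\frac{\lvert\{\omega\in\mathcal A\colon\omega\subset F\}\rvert}{N(F)}\,.
\]
If $F$ contains a path from $x$ to $y$, symmetric difference with this path
matches the even subsets of $F$ with those counted by $Z_H(x,y)$; otherwise
there are none of the latter. If $F$ contains a closed walk that winds once
around $R$, adding this walk modulo two reverses the spin on $[R]$, so half of
the even subsets of $F$ are counted by $Z^-$. Thus
\begin{equation}\label{eq:fk}
\frac{Z_H(x,y)}{Z_H}=\phi_H(x\leftrightarrow y)\,,\qquad
\frac{Z^-}{Z_H}\ge\frac12\,\phi_H(\text{some closed walk winds once around }R)\,,
\end{equation}
and the first identity holds for every finite set of dual edges. The measure
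$\phi_H$ is the free random-cluster measure with cluster weight $2$ and edge
parameter $2u/(1+u)$. So it satisfies the FKG inequality, and its marginal on
any $H_0\subset H$ dominates $\phi_{H_0}$.

Fix $\delta\in(0,\eps/4)$. By \eqref{eq:direction} and~\eqref{eq:fk}, there are
$z\in\Z^2\setminus\{0\}$ with direction as close to $v$ as we wish, a dual
vertex $x$ and a finite set $H_0$ such that
$\phi_{H_0}(x\leftrightarrow x+z)\ge\e^{-(\alpha+\delta)\lvert z\rvert}$. Rotate
$R^{+2\delta\ell}$ about its centre by the angle from $v$ to $z$, and round its
corners to the lattice $x+\Z z+\Z z^\perp$, where $z^\perp$ is $z$ turned by a
right angle. If the angle is small enough in terms of $a,b,\delta$ and if $\ell$
is large, the resulting rectangle contains $R^{+\delta\ell}$ and is contained in
$R^{+3\delta\ell}$. Its boundary thus consists of at most
$(\per(R)+24\delta\ell)/\lvert z\rvert$ steps $\pm z,\pm z^\perp$.

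Place a translated and rotated copy of $H_0$ on each step. For large $\ell$,
each step and its copy lie in a disc contained in $R^{+\eps\ell}\setminus R$; in
particular, the copy is a subset of $H$. If $F$ connects the ends of every step
within the corresponding copy, then it contains a closed walk winding once
around $R$. By \eqref{eq:fk}, the FKG inequality and domination,
\begin{equation}\label{eq:lower}
Z^-\ge\tfrac12\,Z_H\exp\big(-(\alpha+\delta)(\per(R)+24\delta\ell)\big)\,.
\end{equation}

\emph{Step 2: Contours through five points.}
Let $x_1,\dots,x_5$ be dual vertices, not necessarily distinct, and let
$x_6\coloneqq x_1$. We claim that the even sets $\omega\subset H$ with a contour
through these vertices in this cyclic order have total weight at most
\begin{equation}\label{eq:upper}
4Z_H\exp\Big(-\alpha\sum_{j=1}^5\lvert x_{j+1}-x_j\rvert\Big)\,.
\end{equation}

Given $H'\subset H$, a vertex $x$, a heading and a target $y$, explore a set
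$\omega\subset H'$ as follows. A walker starting at $x$ tests the untested edges
of $H'$ to its left, ahead and to its right, in this order, until it finds one
in $\omega$, and moves along that edge. It repeats this until it is at $y$ or is
stuck. A \emph{leg} is a possible run that ends at $y$. Write $\gamma$ for its
set of traversed edges and $\bar\gamma$ for its set of tested edges. A set
$\omega$ produces this leg exactly when $\omega\cap\bar\gamma=\gamma$. So the
sets $\gamma\cup\omega'$, with $\omega'\subset H'\setminus\bar\gamma$ even, are
distinct for distinct legs. All of them are counted by $Z_{H'}(x,y)$, whence
\begin{equation}\label{eq:leg}
\sum_{\text{legs}}u^{\lvert\gamma\rvert}Z_{H'\setminus\bar\gamma}
\le Z_{H'}(x,y)\le\e^{-\alpha\lvert y-x\rvert}Z_{H'}
\end{equation}
by the definition of $\alpha$.

For $\omega$ as in the claim, start the walker at $x_1$ with the heading in
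which the contour arrives there. The walker then follows the contour. It
completes five consecutive legs with targets $x_2,\dots,x_6$, each in the set of
edges of $H$ left untested by the earlier ones. The union of five such legs is a
closed walk without repeated edges, and so is even. The even sets producing them
therefore have total weight
\[
u^{\lvert\gamma_1\rvert+\dots+\lvert\gamma_5\rvert}\,
Z_{H\setminus(\bar\gamma_1\cup\dots\cup\bar\gamma_5)}\,.
\]
Sum over the fifth leg, then the fourth, and so on, using~\eqref{eq:leg} each
time, and finally over the four initial headings. This gives~\eqref{eq:upper}.

\emph{Step 3: A bulge costs length.}
There is $\vartheta=\vartheta(a,b,\eps)>0$ such that
\begin{equation}\label{eq:bulge}
\per\big(\conv(R\cup\{y\})\big)\ge\per(R)+\vartheta\ell
\qquad\text{for all }y\notin R^{+\eps\ell}\,.
\end{equation}
Indeed, the perimeter of planar convex bodies is continuous and strictly
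increasing under inclusion. So it is enough to consider $y$ in the compact
boundary of $R^{+\eps\ell}$, where the gain has a positive minimum, and this
minimum is proportional to $\ell$ by scaling.

Suppose that $\mathcal C\not\subset[R^{+\eps\ell}]$. The outer boundary of
$\mathcal C$ is a contour that avoids $R$, winds around it, and contains a point
$y$ outside the convex set $R^{+\eps\ell}$. It meets each of the four rays from
the centre of $R$ through the corners at a point beyond the corner. The convex
hull of these four points and $y$ contains $R\cup\{y\}$. Join the five points in
the order in which the contour visits them, and move each along its edge, by at
most $1/2$, to a dual vertex. A closed polygon is at least as long as the
perimeter of its convex hull. By~\eqref{eq:bulge}, we obtain a pentagon
$x_1,\dots,x_5$ as in Step~2 of length at least $\per(R)+\vartheta\ell-5$, whose
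convex hull is within distance one of the centre of $R$.

\emph{Step 4: Conclusion.}
At most $Cn^{10}$ such pentagons have length in $(n-1,n]$. By \eqref{eq:upper}
and~\eqref{eq:lower},
\begin{align*}
\pi^R\big(\mathcal C\not\subset[R^{+\eps\ell}]\big)
&\le\frac{Z_H}{Z^-}\sum_{n\ge\per(R)+\vartheta\ell-5}Cn^{10}\e^{-\alpha n}\\
&\le\exp\big(-\alpha\vartheta\ell+\delta\per(R)
+24\delta(\alpha+\delta)\ell+O(\log\ell)\big)\,.
\end{align*}
Since $\per(R)=2(a+b)\ell$ and $\vartheta$ does not depend on $\delta$, a
sufficiently small $\delta$ yields \eqref{eq:cluster} with
$\kappa_0\coloneqq\alpha\vartheta/2$ for all large $\ell$, uniformly in $B$ and
in the position of $R$.\qed

\subsection*{Use of artificial intelligence}
This note was written by the AI system Claude.

\begin{thebibliography}{LMST13}

\bibitem[ABF87]{ABF87}
M.~Aizenman, D.~J. Barsky and R.~Fern\'andez, \emph{The phase transition in a
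general class of Ising-type models is sharp}, J. Stat. Phys. \textbf{47} (1987),
343--374.

\bibitem[DCT16]{DCT16}
H.~Duminil-Copin and V.~Tassion, \emph{A new proof of the sharpness of the phase
transition for Bernoulli percolation and the Ising model}, Comm. Math. Phys.
\textbf{343} (2016), 725--745; correction, \textbf{359} (2018), 821--822.

\bibitem[FSS02]{FSS02}
L.~R. Fontes, R.~H. Schonmann and V.~Sidoravicius, \emph{Stretched exponential
fixation in stochastic Ising models at zero temperature}, Comm. Math. Phys.
\textbf{228} (2002), 495--518.

\bibitem[FV17]{FV17}
S.~Friedli and Y.~Velenik, \emph{Statistical mechanics of lattice systems},
Cambridge University Press, 2017.

\bibitem[Geo11]{Geo11}
H.-O. Georgii, \emph{Gibbs measures and phase transitions}, 2nd ed., De Gruyter,
2011.

\bibitem[GG26]{GG26}
S.~Ganguly and R.~Gheissari, \emph{Polynomial mixing for 2D Ising with plus
boundary conditions}, arXiv:2611.31180, 2026.

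\bibitem[GJ09]{GJ09}
G.~Grimmett and S.~Janson, \emph{Random even graphs}, Electron. J. Combin.
\textbf{16} (2009), R46.

\bibitem[Gri06]{Gri06}
G.~Grimmett, \emph{The random-cluster model}, Springer, 2006.

\bibitem[GS26]{GS26}
R.~Gheissari and A.~Sly, \emph{Rapid phase ordering of Ising dynamics on
$\mathbb Z^2$}, arXiv:2605.08052, 2026.

\bibitem[JS89]{JS89}
M.~Jerrum and A.~Sinclair, \emph{Approximating the permanent}, SIAM J. Comput.
\textbf{18} (1989), 1149--1178.

\bibitem[KS26]{KS26}
J.~K\"oppl and Y.~Steenbeck, \emph{Generic non-convergence of low-temperature
Ising Glauber dynamics on $\mathbb Z^2$}, arXiv preprint, November 2026.

\bibitem[Lig05]{Lig05}
T.~M. Liggett, \emph{Interacting particle systems}, Springer, 2005, reprint of
the 1985 edition.

\bibitem[LMST13]{LMST13}
E.~Lubetzky, F.~Martinelli, A.~Sly and F.~L. Toninelli, \emph{Quasi-polynomial
mixing of the 2D stochastic Ising model with ``plus'' boundary up to
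criticality}, J. Eur. Math. Soc. \textbf{15} (2013), 339--386.

\bibitem[Mar94]{Mar94}
F.~Martinelli, \emph{On the two-dimensional dynamical Ising model in the phase
coexistence region}, J. Stat. Phys. \textbf{76} (1994), 1179--1246.

\bibitem[MT10]{MT10}
F.~Martinelli and F.~L. Toninelli, \emph{On the mixing time of the 2D stochastic
Ising model with ``plus'' boundary conditions at low temperature}, Comm. Math.
Phys. \textbf{296} (2010), 175--213.

\bibitem[NP95]{NP95}
C.~M. Newman and M.~S.~T. Piza, \emph{Divergence of shape fluctuations in two
dimensions}, Ann. Probab. \textbf{23} (1995), 977--1005.

\bibitem[Ons44]{Ons44}
L.~Onsager, \emph{Crystal statistics. I. A two-dimensional model with an
order-disorder transition}, Phys. Rev. \textbf{65} (1944), 117--149.

\bibitem[PV99]{PV99}
C.-E. Pfister and Y.~Velenik, \emph{Interface, surface tension and reentrant
pinning transition in the 2D Ising model}, Comm. Math. Phys. \textbf{204}
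(1999), 269--312.

\bibitem[PW13]{PW13}
Y.~Peres and P.~Winkler, \emph{Can extra updates delay mixing?}, Comm. Math.
Phys. \textbf{323} (2013), 1007--1016.

\end{thebibliography}

\end{document}
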